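\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}[section]

\newcommand{\nat}{\mathbb{N}}
\newcommand{\enat}{\overline{\mathbb{N}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Types}{\mathcal{T}}
\newcommand{\Bell}{\mathcal{B}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\Pop}{\mathcal{X}}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qA}{\mathsf{A}}
\newcommand{\EF}{\mathsf{EF}\,}
\newcommand{\AG}{\mathsf{AG}\,}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\opt}{\operatorname*{opt}}

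\begin{document}

\title{Model Checking Branching Markov Decision Processes:\\
Approximating Boolean Combinations of Path Properties,\\
and the Limits of Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the algorithmic analysis of {\em Branching Markov
Decision Processes} (BMDPs) extends beyond extinction and reachability.
We give an algorithm that approximates, within any $\epsilon>0$, the optimal
probability of an arbitrary Boolean combination of statements ``some branch
of the generated tree satisfies $L$'' and ``all branches satisfy $L$'', where
the properties $L$ are $\omega$-regular. This covers every CTL$^*$ formula
without nested path quantifiers, and it also yields Pareto sets for several
such objectives. The controller may use the entire history of the population.

For these objectives the value of a population is not determined by the
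values of its members. We show that it is the value of an optimal stopping
problem on populations, and that one can compute a time horizon after which
this problem is nearly solved from all initial populations at once.

Both restrictions in this result are needed. (1) With two nested path
quantifiers, it is undecidable whether the optimal probability is close to
$0$ or close to $1$. (2) With two players, the winner is undecidable for one
fixed Boolean combination of five reachability conditions, even when no
randomness is present.
\end{abstract}

\section{Introduction}

A {\em multi-type branching process} (BP) describes a population in which
each individual is replaced, in every generation, by a random collection of
children whose distribution depends on its type. In a {\em Branching Markov
Decision Process} (BMDP), a controller who watches the population selects one
of several offspring distributions for each individual. In a {\em Branching
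Simple Stochastic Game} (BSSG) these choices are divided between two opposing
players. A play of any of these models is a family tree, usually an infinite
one, and it is natural to ask for the best probability with which the
controller can give this tree a prescribed property.

Two properties are well understood. For {\em extinction}, the optimal
probabilities of a BMDP form the least fixed point of a system of min/max
polynomial equations \cite{EY15}, and can be approximated in polynomial time
\cite{ESY12}. For {\em reachability}, Etessami, Stewart and Yannakakis
\cite{ESY15} showed that the optimal probabilities of avoiding the target
form a greatest fixed point, and they approximated it in polynomial time as
well. In both cases the event of interest says that {\em all} branches behave
well. The optimal probability for a population is then the product of those
for its members, and this is what reduces the problem to one equation per
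type.

Most specifications are not of this form. In the treatment scenario that
motivates \cite{ESY15}, one may require that the tumor lineages die out, that
no resistant cell ever appears, and that some healthy lineage lives forever.
Such a requirement mixes statements about all branches with statements about
some branch. The product formula fails, and the right action for one
individual can depend on what has happened to its distant relatives. We know
of no earlier algorithm that approximates the optimal probability even for
reaching one type while avoiding another.

In this paper we solve the approximation problem for all {\em flat}
objectives, that is, all Boolean combinations of existential and universal
$\omega$-regular properties of branches. Given a BMDP, a flat objective and
$\epsilon>0$, we compute a finite table that gives the optimal probability
within $\epsilon$ for every initial population (Theorem~\ref{thm:main}).
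Extinction, reachability, parity conditions and their combinations are all
special cases. We can also approximate the set of probability vectors that
are achievable for several flat objectives (Corollary~\ref{cor:pareto}).

We then show that neither of the two obvious generalizations is possible. If
one path quantifier may occur inside another, then no algorithm distinguishes
optimal probability at least $1-\epsilon$ from at most $\epsilon$, already for
CTL (Theorem~\ref{thm:nested}). This is so although the controller sees
everything, and although without a controller the probability of every
regular tree property is computable \cite{NPS23}. If there are two players,
then the winner is undecidable for a fixed flat objective that involves only
reachability (Theorem~\ref{thm:games}). For a single reachability condition,
by contrast, the qualitative problems for BSSGs are in polynomial time
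\cite{ESY15}.

The algorithm has three ingredients. First, the optimal probability of a
single path property is a computable algebraic number. Second, in every play
there comes a time after which the satisfied properties can be credited to
disjoint groups of individuals, each with a single task. This turns a flat
objective into an optimal stopping problem with an explicit reward, and gives
lower bounds that converge to the value. The third ingredient is a way to
know when these bounds are close. We divide the types into {\em harmless}
ones, whose presence can only help, and the rest. Many individuals of the
second kind almost exclude one possible outcome, which permits an induction
on the number of outcomes. Many individuals of the first kind act as an
unlimited periodic supply, which permits a second induction. What remains is
a finite MDP.

Our result is one of computability. The algorithm is far from polynomial, and
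we give no useful bound on its running time, so it does not replace those of
\cite{ESY12,ESY15} for their objectives. It also does not compare the value
exactly with a threshold, not even with $1$.

\medskip
{\bf Related work:}
For BPs without control, Chen, Dr\"ager and Kiefer \cite{CDK12} treated
deterministic parity tree automata, Kiefer, Semukhin and Widdershoven
\cite{KSW21} treated linear-time properties, and Niwi\'nski, Parys and
Skrzypczak \cite{NPS23} treated all regular tree languages. Multi-objective
model checking of finite MDPs was solved in \cite{EKVY08}.

Earlier work on richer objectives for controlled branching lets each choice
depend only on the {\em ancestors} of the individual concerned. In that
setting Mio \cite{Mio12} characterized the values of meta-parity games by
nested fixed points. Our Proposition~\ref{prop:single} is the analogue of a
special case of his theorem, and we prove it because our strategies are more
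powerful. Przyby{\l}ko and Skrzypczak \cite{PS16} showed, using probabilistic
automata, that threshold questions for regular tree objectives are
undecidable in that setting. There the controller cannot see other branches,
whereas in Section~\ref{sec:nested} it can, and has to be deterred from
looking. Etessami and Martinov \cite{EM20} decided qualitative multi-target
reachability for ancestor-based strategies. They left open all quantitative
multi-objective questions, including approximation of the Pareto curve, and
asked what happens under the fully informed strategies of \cite{ESY15}. We
settle the approximation questions for the latter strategies.

Our use of infinite counts follows the idea of Karp and Miller \cite{KM69}.
Stopping criteria for value iteration on infinite-state models have also been
obtained from {\em decisiveness} \cite{ABM07,BBBFV}; we assume no such
property.

\medskip
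{\bf Organization of the paper:}
Section~\ref{sec:defs} defines the models and objectives.
Section~\ref{sec:single} computes optimal probabilities for one path
property. Section~\ref{sec:stop} reduces flat objectives to optimal stopping.
Section~\ref{sec:tame} extends the Bellman operator to infinite populations,
and Section~\ref{sec:approx} gives the approximation algorithm.
Sections~\ref{sec:nested} and~\ref{sec:games} prove the undecidability
results for nested quantifiers and for games.

\section{Definitions and Background}
\label{sec:defs}

A {\bf BSSG} has a finite set $\Types$ of $n$ types, each owned by one of two
players, Max and Min. Every type $T$ has a finite non-empty set of actions.
Every action has finitely many rules $T\stackrel{p}{\rightarrow}\alpha$,
where $\alpha$ is a list of types, and the probabilities $p$ are positive
rationals with sum $1$. A {\bf BMDP} is a BSSG in which one player, the {\em
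controller}, owns all types. We write $d$ for the largest number of children
in a rule and $p_{\min}$ for the smallest rule probability.

A {\em population} is a vector $\mu\in\nat^n$. A play starts from a
population $X_0$. In generation $t$, each individual of $X_t$ receives an
action from its owner. Rules are then drawn independently, and the resulting
children form $X_{t+1}$. The play is a forest. We name individuals by their
{\em addresses}, the sequences of child positions that lead to them, so there
are countably many possible names.

The {\em history} at time $t$ is the forest up to generation $t$, with all
earlier actions and rules. We write $\mathcal{F}_t$ for the $\sigma$-algebra
that it generates. As in \cite{ESY15}, a {\bf strategy} maps each history to
a distribution on the assignments of actions to the player's current
individuals. Private coins and memory add no power, since the conditional
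distributions of the actions given the history form a strategy with the same
law on plays. In particular, a strategy for a forest induces a strategy for
any of its subforests.

We add a type $\bot$ with the single rule $\bot\rightarrow\bot$, and give a
child $\bot$ to every rule that has no children. All {\em branches} (maximal
paths from generation $0$) are then infinite. For $L\subseteq\Types^\omega$,
the event $\qE L$ says that the sequence of types along some branch is in
$L$, and $\qA L$ says that this holds for all branches. For example,
extinction says that all branches reach $\bot$. For $\omega$-regular $L$
these events are analytic or co-analytic, and hence measurable once the
probability space is completed, as we always assume.

\begin{definition}
A {\bf flat objective} consists of $\omega$-regular languages
$L_1,\dots,L_m\subseteq\Types^\omega$ and a rational payoff function
$\pi:2^{[m]}\rightarrow[0,1]$. The {\bf signature} of a branch is the set of
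$i$ such that its type sequence is in $L_i$. The {\bf outcome} $R$ of a play
is the union of the signatures of its branches. The {\bf value} of a
population $\mu$ in a BMDP is
$V_\pi(\mu)=\sup_\sigma\Exp^\sigma_\mu[\pi(R)]$.
\end{definition}

The languages may be given by automata or LTL formulas. The payoffs with
values in $\{0,1\}$ express exactly the Boolean combinations of the events
$\qE L_i$. Since $\omega$-regular languages are closed under complement, this
includes universal statements. Minimization is covered by using $1-\pi$.

We convert each $L_i$ to a deterministic parity automaton \cite{Thomas97} and
record the states of these automata in the types. So {\em we may assume that
the signature of a branch depends only on the set of types that it visits
infinitely often}. The outcome of a play is then also the outcome of the
forest rooted at any later generation.

\begin{example}[{\em The controller must watch other branches}]
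{\rm Start with one $C$ and one $D$. Type $C$ becomes $A$ or $\bot$, each
with probability $1/2$. Type $D$ has three actions, $D\rightarrow D$,
$D\rightarrow B$ and $D\rightarrow\bot$. The objective is
$\EF A\leftrightarrow\EF B$, where $\EF A$ says that type $A$ is reached. The
value is $1$, since $D$ can wait for one generation and then imitate $C$. A
strategy that sees only ancestors achieves $1/2$.} \qed
\end{example}

\begin{example}[{\em The value is not monotone in the population}]
{\rm Let $C$ become $A$, $B$ or $\bot$ with probabilities $1/4$, $1/8$ and
$5/8$. From $k$ copies of $C$, the probability of reaching $A$ and avoiding
$B$ is $(7/8)^k-(5/8)^k$. This first increases with $k$ and then tends to
$0$.} \qed
\end{example}

We use the following standard facts. The first-order theory of the reals is
decidable \cite{Tarski51}. {\em L\'evy's theorem} says that
$\Exp[f\mid\mathcal{F}_t]\rightarrow f$ almost surely for every bounded
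function $f$ of the play. The {\em conditional Borel--Cantelli lemma} says
that, almost surely, infinitely many events of an adapted sequence occur if
the sum of their conditional probabilities given the past diverges (see
\cite{Williams91} for both). For finitely or countably many numbers in
$[0,1]$ we have
\begin{equation}\label{eq:prod}
\Big|\prod_i y_i-\prod_i y'_i\Big|\;\le\;\sum_i|y_i-y'_i| .
\end{equation}

\begin{theorem}[Choquet; see \cite{Kechris95}, Theorem 30.13]
\label{thm:choquet}
Let $c$ be a monotone function from the subsets of a compact metric space to
$[0,1]$. Suppose that $c$ is continuous along increasing sequences of sets
and along decreasing sequences of compact sets. Then
$c(Y)=\sup\{c(K): K\subseteq Y \mbox{ compact}\}$ for every Borel set $Y$.
\end{theorem}

\section{Optimal probabilities for a single path property}
\label{sec:single}

In this section $\opt$ stands for either $\sup$ or $\inf$. For a function $f$
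of the play with values in $[0,1]$, which we call a {\em payoff}, we write
$\val(f)=\opt_\sigma\Exp^\sigma[f]$. Individuals without children are allowed
here. We will show the following.

\begin{proposition}\label{prop:single}
Given a BMDP, an $\omega$-regular language $L$ and a type $T$, the number
$v_T=\opt_\sigma\Prob^\sigma_T(\qA L)$ is algebraic and can be computed
exactly. The corresponding number for a population $\mu$ is
$\prod_T v_T^{\mu_T}$.
\end{proposition}

We first show that information about other subtrees does not help when the
payoff is a product.

\begin{lemma}\label{lem:product}
Split the initial population into two parts, and let $f_1,f_2$ be payoffs of
the two resulting forests. Then $\val(f_1f_2)=\val(f_1)\val(f_2)$.
\end{lemma}
\begin{proof}
Let $\opt=\sup$. Playing independently in the two parts gives ``$\ge$''. For
the converse, fix a strategy, and let $v_i(t)$ be the value of $f_i$ given the
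history of part $i$ up to time $t$. Whatever actions are chosen in generation
$t$, the conditional expectation of $v_i(t+1)$ is at most $v_i(t)$. Given the
actions, the two parts move independently. Hence $v_1(t)v_2(t)$ is a
supermartingale. Also $v_i(t)\ge\Exp[f_i\mid\mathcal{F}_t]$, because the
strategy induces one for part $i$. L\'evy's theorem gives
$\liminf_t v_1(t)v_2(t)\ge f_1f_2$, and Fatou's lemma gives
$\Exp[f_1f_2]\le v_1(0)v_2(0)$. For $\opt=\inf$, reverse all the inequalities
and use $\limsup$.
\end{proof}

Fix a type $U$ and start from one individual. Let $u_1,u_2,\dots$ be its
proper descendants of type $U$ that have no other such descendant above them,
listed generation by generation. Let $N\in\nat\cup\{\infty\}$ be their
number. The {\em piece} of the root is the tree cut off at the $u_i$. For a
payoff $h$, we write $h(u)$ for its value on the subtree rooted at $u$. We
use $1^\infty=1$, and $z^\infty=0$ for $z<1$.

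\begin{lemma}\label{lem:subst}
Let $f$ be a payoff of the piece, and let $h$ be a payoff of trees rooted at
$U$, with $\val(h)=z$. Then
$\val\big(f\prod_i h(u_i)\big)=\val(f z^N)$.
\end{lemma}
\begin{proof}
The controller can play nearly optimally for $fz^N$ in the piece, and
independently play for $h$ below each $u_i$ with summable errors. By
(\ref{eq:prod}), the left side is at least as good for the controller as the
right side.

For the converse, fix $J\in\nat$ and put $N_J=\min(N,J)$. We claim that
\[
\val\Big(f\prod_{i\le N_J}h(u_i)\Big)=\val(fz^{N_J}).
\]
Consider a history in which $u_J$ has just been born. By
Lemma~\ref{lem:product}, replacing the factor $h(u_J)$ by $z$ does not change
the value of the continuation. This holds for all such histories, so the
replacement does not change the overall value. Doing the same for
$u_{J-1},\dots,u_1$ proves the claim.

As $J\rightarrow\infty$, $z^{N_J}$ tends to $z^N$ uniformly, since the
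difference is at most $z^J$ if $z<1$ and is $0$ if $z=1$. The partial
products decrease to the full product. So under every strategy, the expected
full payoff is the limit of numbers that are no better for the controller
than $\val(fz^{N_J})$, and these tend to $\val(fz^N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
The product formula follows from Lemma~\ref{lem:product}. By taking a product
with an automaton for $L$, we may assume that types carry priorities, and
that a branch is {\em good} (is in $L$) when the largest priority that it
sees infinitely often is even.

We prove a more general statement. Let some types be {\em frozen}: an
individual of a frozen type $T$ has no children and carries a weight
$w_T\in[0,1]$. Let the payoff $F$ be $0$ if some infinite branch is not good,
and otherwise the product of the weights of all frozen individuals. We show
that the value of $F$ from each type is a function of $w$ that is defined by
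a computable first-order formula over the reals. With no frozen types, this
gives the proposition.

We use induction on the number of unfrozen types. If there are none, the
value from $T$ is $w_T$. Otherwise let $U$ be an unfrozen type of largest
priority. Let $\Psi_T(z)$ be the value from $T$ when $U$ too is frozen, with
weight $z$. It is definable by induction. So is the monotone function
\[
\psi(z)=\opt_{a}\ \sum_{U\stackrel{p}{\rightarrow}\alpha}\ p\prod_{T\in\alpha}\Psi_T(z),
\]
where $a$ ranges over the actions of $U$ and the sum over the rules of $a$.
Let $f$ be the payoff $F$ restricted to the piece of the root. From root $U$
we have $\psi(z)=\val(fz^N)$ by Lemma~\ref{lem:product}. Let $z^*$ be the
value of $F$ from $U$. Since $F=f\prod_iF(u_i)$, Lemma~\ref{lem:subst} shows
that $z^*=\psi(z^*)$, and that the value from any other type $T$ is
$\Psi_T(z^*)$. It therefore suffices to show that {\em $z^*$ is the greatest
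fixed point of $\psi$ if the priority of $U$ is even, and the least if it is
odd.}

Let $z$ be any fixed point of $\psi$, and let $\epsilon>0$. Choose
$\epsilon_u>0$ for all addresses $u$, with sum at most $\epsilon$. Let $e_u$
be the sum of $\epsilon_v$ over $v=u$ and all addresses $v$ below $u$. The
{\em restart strategy} begins afresh at every individual $u$ of type $U$, and
plays in the piece of $u$ so that $\Exp[fz^N]$ is within $\epsilon_u$ of
$\psi(z)=z$. Under this strategy the subtrees below a piece are independent
given the piece. Call the tree formed by the individuals of type $U$ the {\em
$U$-tree}.

\smallskip
{\bf Even priority.} Branches with infinitely many $U$'s are good, so $F$ is
the product of $f(u)$ over the $U$-tree. Put $h_0=1$ and
$h_{j+1}=f\prod_ih_j(u_i)$. Then $h_j$ decreases to $F$. If $\opt=\inf$,
Lemma~\ref{lem:subst} gives $\val(h_j)=\psi^j(1)\ge z$. So every strategy has
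$\Exp[F]\ge z$. If $\opt=\sup$, use the restart strategy. By (\ref{eq:prod})
and induction on $j$, we have $\Exp[h_j(u)]\ge z-e_u$ for every $u$ of type
$U$. So $\Exp[F]\ge z-\epsilon$. In both cases $z^*\ge z$.

\smallskip
{\bf Odd priority.} Now $F=0$ unless the $U$-tree is well-founded. Give each
node with a well-founded $U$-subtree its usual ordinal rank. For a countable
ordinal $\xi$, let $h_\xi$ equal $F$ if the root has rank less than $\xi$,
and $0$ otherwise. Then
\[
h_0=0,\qquad h_{\xi+1}=f\prod_ih_\xi(u_i),\qquad
h_\lambda=\sup_{\xi<\lambda}h_\xi\quad\mbox{for limit }\lambda .
\]
If $\opt=\sup$, transfinite induction gives $\val(h_\xi)\le z$. Here we use
Lemma~\ref{lem:subst} at successors and monotone convergence at limits. If
$\opt=\inf$, the same induction with (\ref{eq:prod}) gives
$\Exp[h_\xi(u)]\le z+e_u$ under the restart strategy.

It remains to see that under any fixed strategy, $F=h_\xi$ almost surely for
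some countable $\xi$. For each address $u$, the events ``$u$ has rank $\xi$''
are disjoint, so only countably many have positive probability. Hence there
is a countable $\xi$ such that almost surely no node has rank $\xi$. A
well-founded tree with no node of rank $\xi$ has a root of rank less than
$\xi$, as required. Thus $z^*\le z$ in both cases.
\end{proof}

\section{Optimal stopping captures flat objectives}
\label{sec:stop}

Fix a BMDP and a flat objective. For $S\subseteq[m]$ let
$a_S(\mu)=\sup_\sigma\Prob^\sigma_\mu(R\subseteq S)$. The event
$R\subseteq S$ has the form $\qA L$. So by Proposition~\ref{prop:single},
$a_S(\mu)=\prod_Ta_S(T)^{\mu_T}$, and the factors can be computed exactly.

\begin{definition}
A type $T$ is {\bf $S$-safe} if $a_S(T)=1$. An action of such a type is {\bf
$S$-safe} if all the children in all its rules are $S$-safe.
\end{definition}

Since $a_S(T)$ is the maximum over actions of the expected value of $a_S$ on
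the children, every $S$-safe type has an $S$-safe action. The $S$-safe types
and actions thus form a BMDP. For $Z\subseteq S$, let $b_{S,Z}(\nu)$ be the
supremum probability, in this smaller BMDP, that some branch from the
population $\nu$ has signature $Z$. Proposition~\ref{prop:single} with
$\opt=\inf$ shows that the numbers $b_{S,Z}(T)$ can be computed exactly, and
that
\[
b_{S,Z}(\nu)=1-\prod_T(1-b_{S,Z}(T))^{\nu_T}.
\]

We now define the reward for stopping. It describes the plan of aiming for
the outcome $S$ by giving disjoint groups of individuals one signature each.
Put $g_S(\mu)=0$ if $\mu$ contains a type that is not $S$-safe. Otherwise put
\[
g_S(\mu)=\max\ \prod_{Z\in\mathcal{Z}}b_{S,Z}(\nu_Z),
\]
where the maximum is over all families $\mathcal{Z}$ of sets with union $S$,
and all populations $\nu_Z$ with $\sum_{Z\in\mathcal{Z}}\nu_Z\le\mu$. Let
$g_\pi=\max_S\pi(S)g_S$.

For a function $f$ on populations, let $(\Bell f)(\mu)$ be the maximum of
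$\Exp[f(X_1)]$ over all assignments of actions to $X_0=\mu$. Given a reward
$g$, define
\begin{equation}\label{eq:G}
G_0=g,\qquad G_{t+1}=\max(g,\Bell G_t).
\end{equation}
Thus $G_t$ is the best expected reward for a controller who must stop within
$t$ generations. It is non-decreasing in $t$.

\begin{theorem}\label{thm:stop}
We have $g_\pi\le V_\pi$. Moreover, for every reward $g$ with
$g_\pi\le g\le V_\pi$, we have $V_\pi=\sup_tG_t$.
\end{theorem}

The proof needs two lemmas. The definition of $b_{S,Z}$ does not by itself
ensure that $R\subseteq S$, because a branch can violate a parity condition
while using only safe actions. The first lemma repairs this. Its division of
labor resembles the ``queen and workers'' strategy of \cite{ESY15}, but here
the active part of the population may have to grow without bound.

\begin{lemma}\label{lem:prune}
Let $T$ be $S$-safe, $Z\subseteq S$ and $\delta>0$. There is a strategy from
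$T$ under which $R\subseteq S$ with probability at least $1-\delta$, and some
branch has signature $Z$ with probability at least $b_{S,Z}(T)-\delta$.
\end{lemma}
\begin{proof}
Let $\sigma$ use only $S$-safe actions and produce a branch of signature $Z$
with probability greater than $b_{S,Z}(T)-\delta$. For
$Y\subseteq\Types^\omega$, let $c(Y)$ be the outer probability of $\qE Y$
under $\sigma$. Outer measures are continuous along increasing unions, so $c$
is too. The type sequences of a finitely branching tree form a compact set,
so $c$ is continuous along decreasing sequences of compact sets. By
Theorem~\ref{thm:choquet} there is a compact set $K$ of sequences of
signature $Z$ with $c(K)>b_{S,Z}(T)-\delta$.

Call an individual {\em active} if the sequence of types from the root to it
is a prefix of an element of $K$. The new strategy treats active individuals
as $\sigma$ does. To do so, it privately simulates the subtrees that $\sigma$
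would have produced at inactive individuals. In the real play, each inactive
individual $u$ with no inactive proper ancestor has an $S$-safe type. Below
$u$, the strategy keeps the outcome inside $S$ with probability at least
$1-\delta_u$, where $\sum_u\delta_u\le\delta$.

Since $K$ is closed, the branches that stay active are exactly those in $K$.
They have signature $Z\subseteq S$, and one exists with probability $c(K)$.
Every other branch passes through one of the individuals $u$. With
probability at least $1-\delta$, all those branches have signatures inside
$S$.
\end{proof}

\begin{lemma}\label{lem:converge}
Under every strategy, $g_R(X_t)\rightarrow1$ almost surely.
\end{lemma}
\begin{proof}
Fix $S$ and consider the event $R=S$. On it,
$a_S(X_t)\ge\Prob(R\subseteq S\mid\mathcal{F}_t)\rightarrow1$ almost surely.
There are finitely many types, so $X_t$ contains only $S$-safe types for all
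large $t$. An action that is not $S$-safe produces a child that is not
$S$-safe with probability at least $p_{\min}$. By the conditional
Borel--Cantelli lemma, such actions too are used only finitely often.

Choose one branch for each signature that occurs in the play. These finitely
many branches are distinct, so they eventually pass through distinct
individuals. Hence, up to a null set, the event $R=S$ is covered by countably
many events of the following form. Each is specified by a time $s$, a family
$\mathcal{Z}$ with union $S$, and distinct addresses $u_Z$ in generation $s$:
\begin{quote}
$\Gamma$: from generation $s$ on, all types and actions are $S$-safe, and for
each $Z\in\mathcal{Z}$ the individual $u_Z$ lies on a branch of signature $Z$.
\end{quote}
For $t\ge s$, let $\nu_Z(t)$ be the population of descendants of $u_Z$ in
generation $t$. On $\Gamma$ we have
\[
\Prob(\Gamma\mid\mathcal{F}_t)\le b_{S,Z}(\nu_Z(t)).
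\]
To see this, restrict the strategy to these descendants, and let it switch to
$S$-safe actions for good as soon as it would use any other. The result is a
strategy of the smaller BMDP that produces a branch of signature $Z$ whenever
$\Gamma$ occurs. By L\'evy's theorem the left side tends to $1$ almost surely
on $\Gamma$. Since $\sum_Z\nu_Z(t)\le X_t$, so does $g_S(X_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stop}]
Let $g_S(\mu)>0$, and take $\mathcal{Z}$ and $\nu_Z$ that attain the maximum.
Independently, let each individual of $\nu_Z$ use the strategy of
Lemma~\ref{lem:prune}, and let each remaining individual keep its outcome
inside $S$ with probability at least $1-\delta$. If $\mu$ has $k$
individuals, then $R=S$ with probability at least $g_S(\mu)-2k\delta$. Hence
$g_\pi\le V_\pi$.

Since $\Bell V_\pi\le V_\pi$ and $g\le V_\pi$, induction gives
$G_t\le V_\pi$. Conversely, under any strategy from $\mu$ we have
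$\Exp[g(X_t)]\le G_t(\mu)$. Also $g(X_t)\ge\pi(R)g_R(X_t)$.
Lemma~\ref{lem:converge} and Fatou's lemma give
$\Exp[\pi(R)]\le\sup_tG_t(\mu)$.
\end{proof}

\section{The Bellman operator on large populations}
\label{sec:tame}

Let $\enat=\nat\cup\{\infty\}$, with its usual compact topology. We call the
elements of $\enat^n$ {\em extended populations}. For $C\in\nat$, let
$\mu\wedge C$ be the vector with coordinates $\min(\mu_T,C)$.

\begin{definition}
A function $f:\nat^n\rightarrow[0,1]$ is {\bf tame} if, given a rational
$\delta>0$, we can compute $C\in\nat$ and a rational table $\tilde f$ on
$\{0,\dots,C\}^n$ such that $|f(\mu)-\tilde f(\mu\wedge C)|\le\delta$ for all
$\mu$.
\end{definition}

All claims of tameness below are uniform: a single algorithm produces the
tables from the BMDP, the objective and $\delta$. A maximum of finitely many
tame functions is tame. A tame function has a unique continuous extension to
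$\enat^n$, which satisfies the same inequalities, and we identify the
function with its extension.

An {\em assignment} for an extended population $\mu$ specifies numbers
$k_{T,a}\in\enat$ with $\sum_ak_{T,a}=\mu_T$. It gives action $a$ to
$k_{T,a}$ individuals of type $T$. Finite groups reproduce as usual. In an
infinite group, every rule of the action is used by infinitely many
individuals. Each assignment thus has finitely many possible successors. We
define $\Bell f$ on $\enat^n$ as the supremum, over assignments, of the
expected value of $f$ at the successor.

\begin{lemma}\label{lem:tame}
\mbox{}
\begin{enumerate}
\item The function $g_\pi$ is tame.
\item If $f$ is tame, then so is $\Bell f$. Its continuous extension is
obtained by applying $\Bell$ to the continuous extension of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1.) Compute $J\ge1$ such that $(1-b_{S,Z}(T))^J\le\delta$ whenever
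$b_{S,Z}(T)>0$. Replacing $\nu_Z$ by $\nu_Z\wedge J$ lowers $b_{S,Z}(\nu_Z)$
by at most $\delta$. A family $\mathcal{Z}$ has at most $2^m$ members. So
with $C=2^mJ$ we have $0\le g_S(\mu)-g_S(\mu\wedge C)\le2^m\delta$, and the
finitely many values $g_S(\mu\wedge C)$ can be approximated.

(2.) The operator $\Bell$ does not increase uniform distances. So we may
assume that $f(\mu)$ is a rational function value that depends only on
$\mu\wedge C$. Draw $J$ independent rules for every pair $(T,a)$, and choose
$J$ so that, with probability at least $1-\delta$, every rule of every pair
is drawn at least $C$ times. On this event, further individuals in a group of
size $J$ do not affect $X_1\wedge C$. So replacing each $k_{T,a}$ by
$\min(k_{T,a},J)$ changes the expected value of $f$ by at most $\delta$, for
finite and infinite groups alike.

Let $A$ be the largest number of actions of a type. If $\mu_T\ge AJ$, the
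possible truncated vectors $(\min(k_{T,a},J))_a$ are exactly those with
entries in $\{0,\dots,J\}$ and at least one entry equal to $J$. Hence the set
of truncated assignments depends only on $\mu\wedge AJ$. So on all of
$\enat^n$, the function $\Bell f$ is within $\delta$ of a computable function
of $\mu\wedge AJ$. Both claims follow.
\end{proof}

\section{Approximating the value of a flat objective}
\label{sec:approx}

In this section we prove our main result, which says that $V_\pi$ is tame.

\begin{theorem}\label{thm:main}
Given a BMDP, a flat objective and a rational $\epsilon>0$, one can compute
$C\in\nat$ and a rational table $\tilde V$ such that
$|V_\pi(\mu)-\tilde V(\mu\wedge C)|\le\epsilon$ for every population $\mu$.
\end{theorem}

Let $\Supp=\{S:\pi(S)>0\}$. Let $W_0$ be the set of types that are $S$-safe
for every $S\in\Supp$. Let $W_{j+1}$ be the set of types in $W_j$ that have
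an action whose rules produce only children in $W_j$. This sequence is
constant from $W=W_n$ on.

\begin{definition}
The types in $W$ are {\bf harmless}. An action of a harmless type is {\bf
neutral} if its rules produce only harmless children. A function on
populations is {\bf $W$-monotone} if it is non-decreasing in each coordinate
$\mu_T$ with $T\in W$.
\end{definition}

Every harmless type has a neutral action. Intuitively, a harmless individual
can wait for as long as the controller likes without ruling out any outcome
in $\Supp$.

We prove by induction on $|\Supp|$ that $V_\pi$ is tame and $W$-monotone. If
$\Supp$ is empty then $V_\pi=0$. Otherwise, for $S\in\Supp$ let $\pi_S$ be
$\pi$ with its value at $S$ changed to $0$. Every type that is harmless for
$\pi$ is harmless for $\pi_S$. So by induction $V_{\pi_S}$ is tame and
$W$-monotone. From now on we use the reward
\[
g=\max\Big(g_\pi,\ \max_{S\in\Supp}V_{\pi_S}\Big).
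\]
It is tame by Lemma~\ref{lem:tame}. It is $W$-monotone because harmless types
are $S$-safe for all $S\in\Supp$. It satisfies $g_\pi\le g\le V_\pi$, so
Theorem~\ref{thm:stop} applies. Since $\pi(R)$ and $\pi_S(R)$ differ only when
$R=S$, we also have
\begin{equation}\label{eq:drop}
V_\pi(\mu)\le g(\mu)+a_S(\mu)\qquad\mbox{for all }S\in\Supp .
\end{equation}

By Lemma~\ref{lem:tame}, every $G_t$ is tame, and (\ref{eq:G}) holds on
$\enat^n$. The operator $\Bell$ preserves $W$-monotonicity, since an
additional harmless individual can take a neutral action. So every $G_t$ is
$W$-monotone. Put $V=\sup_tG_t$ on $\enat^n$. This function is $W$-monotone,
agrees with $V_\pi$ on $\nat^n$, and satisfies $V=\max(g,\Bell V)$.

It remains to compute, given $\delta>0$, a horizon $t$ such that
$V\le G_t+\delta$ everywhere. We start with the populations that have many
individuals that are not harmless.

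\begin{lemma}\label{lem:many}
Given $\delta>0$, one can compute $K$ such that $V(\mu)\le G_n(\mu)+\delta$
for every extended population $\mu$ with at least $K$ individuals that are
not harmless.
\end{lemma}
\begin{proof}
We compute, by induction on $j\le n$, a number $K_j(\delta)$ such that
$V\le G_j+\delta$ whenever at least $K_j(\delta)$ individuals have types
outside $W_j$.

For $j=0$, each type $T\notin W_0$ has $a_S(T)<1$ for some $S\in\Supp$.
Compute $k$ with $a_S(T)^k\le\delta$ for all these pairs, and put
$K_0(\delta)=nk$. Some $T\notin W_0$ then has $\mu_T\ge k$. For finite $\mu$,
(\ref{eq:drop}) gives $G_t(\mu)\le g(\mu)+\delta$ for all $t$. For extended
$\mu$ the same follows by continuity of $G_t$ and $g$.

For the step, let $k=K_j(\delta/2)$. If at least $k$ individuals are outside
$W_j$, we are done. Otherwise more than $K_{j+1}(\delta)-k$ individuals have
types in $W_j\setminus W_{j+1}$. Whatever its action, each of them
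independently has a child outside $W_j$ with probability at least $p_{\min}$.
Choose $K_{j+1}(\delta)$ so large that at least $k$ such children are born
with probability at least $1-\delta/2$. Then
$\Bell V(\mu)\le\Bell G_j(\mu)+\delta$, and so
$V(\mu)\le G_{j+1}(\mu)+\delta$.
\end{proof}

Next we consider harmless types with infinite counts. For $\Omega\subseteq W$,
let
\[
\Pop(\Omega)=\{\mu\in\enat^n:\ \mu_T=\infty\mbox{ for all }T\in\Omega\}.
\]
Let $\post(\Omega)\subseteq W$ be the set of types that occur as children in
the neutral actions of the types in $\Omega$. An assignment for
$\mu\in\Pop(\Omega)$ is {\em saturated} for $\Omega$ if $k_{T,a}=\infty$ for
every $T\in\Omega$ and every neutral action $a$ of $T$. Its successors lie in
$\Pop(\post(\Omega))$.

Saturating an assignment only adds harmless individuals to its successors. So
on $\Pop(\Omega)$, both $\Bell V$ and $\Bell G_t$ can be evaluated using
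saturated assignments only. Together with $V=\max(g,\Bell V)$, this gives the
following implication:
\begin{equation}\label{eq:back}
V\le G_t+\delta\ \mbox{ on }\Pop(\post(\Omega))
\quad\Longrightarrow\quad
V\le G_{t+1}+\delta\ \mbox{ on }\Pop(\Omega).
\end{equation}

The map $\post$ acts on a finite set, so we can compute $q\ge1$ with
$\post^{2q}=\post^q$. Call $\Omega$ {\em periodic} if
$\post^q(\Omega)=\Omega$. The set $\post^q(\Omega)$ is always periodic.

\begin{proposition}\label{prop:horizon}
Given a periodic set $\Omega$ and $\delta>0$, one can compute $t$ such that
$V\le G_t+\delta$ on $\Pop(\Omega)$.
\end{proposition}
\begin{proof}
For $j\in\mathbb{Z}/q\mathbb{Z}$ let $\Omega_j=\post^j(\Omega)$. We use
downward induction on the {\em size} $\sum_j|\Omega_j|$ of $\Omega$, which is
at most $qn$. It suffices to achieve error $3\delta$.

A {\em state} is a pair $(j,\mu)$ with $\mu\in\Pop(\Omega_j)$. A {\em move}
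from it is an assignment that is saturated for $\Omega_j$, and it leads to
states $(j+1,\mu')$. Let
\[
D_j=\{T\in W:\ \post^q(\{T\})\not\subseteq\Omega_j\}.
\]
An individual in a state $(j,\mu)$ is {\em significant} if its type is in
$D_j$ or is not harmless. We proceed in three steps.

\smallskip
{\bf Step 1: states with many significant individuals.}
Let $T\in D_j$. The set $\post^q(\Omega_j\cup\{T\})$ is periodic and strictly
contains $\Omega_j$, so it has larger size than $\Omega$. By induction and
$q$ applications of (\ref{eq:back}), we can compute $t_0\ge n+1$ such that
\[
V\le G_{t_0}+\delta\quad\mbox{on }\Pop(\Omega_j\cup\{T\}),
\qquad\mbox{for all $j$ and all }T\in D_j .
\]
Since $G_{t_0}$ is tame, we can compute $C_0$ such that replacing a
coordinate of value at least $C_0$ by $\infty$ changes $G_{t_0}$ by at most
$\delta$. Let $(j,\mu)$ be a state with $\mu_T\ge C_0$ for some $T\in D_j$,
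and let $\mu^\infty$ be $\mu$ with this coordinate set to $\infty$. By
$W$-monotonicity,
\[
V(\mu)\le V(\mu^\infty)\le G_{t_0}(\mu^\infty)+\delta\le G_{t_0}(\mu)+2\delta .
\]
Take $K$ from Lemma~\ref{lem:many}, and let $C\ge nC_0+K$. Then
$V(\mu)\le G_{t_0}(\mu)+2\delta$ in every state with at least $C$ significant
individuals.

\smallskip
{\bf Step 2: restriction to cautious moves.}
A harmless individual that takes a non-neutral action has a child that is not
harmless with probability at least $p_{\min}$. Enlarge $C$ so that $C$ such
individuals produce at least $K$ such children with probability at least
$1-\delta$. Call a move {\em cautious} if its state has fewer than $C$
significant individuals, and it gives non-neutral actions to fewer than $C$
harmless individuals.

For every move from $(j,\mu)$ that is not cautious, the successor $\mu'$
satisfies
\begin{equation}\label{eq:bold}
\Exp[V(\mu')]\le G_{t_0}(\mu)+2\delta .
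\end{equation}
If there are at least $C$ significant individuals, this follows from Step 1
and $\Bell V\le V$. Otherwise Lemma~\ref{lem:many} gives
$\Exp[V(\mu')]\le\Exp[G_n(\mu')]+2\delta\le G_{n+1}(\mu)+2\delta$.

Let $H_s(j,\mu)$ be the best expected reward when the controller makes at
most $s$ moves, all cautious, and receives $G_{t_0}$ on stopping. Let
$H=\sup_sH_s$. By induction on $s$,
\begin{equation}\label{eq:sandwich}
G_s(\mu)-2\delta\ \le\ H_s(j,\mu)\ \le\ G_{t_0+s}(\mu).
\end{equation}
The upper bound is immediate from (\ref{eq:G}). For the lower bound,
$G_{s+1}(\mu)$ is the larger of $g(\mu)\le G_{t_0}(\mu)$ and the supremum of
$\Exp[G_s(\mu')]$ over moves. For a cautious move we use the induction
hypothesis. For any other move we use $G_s\le V$ and (\ref{eq:bold}). In
particular, $V\le H+2\delta$.

\smallskip
{\bf Step 3: cautious moves lead into a finite MDP.}
Consider $q$ consecutive cautious moves that end in a state $(j,\mu)$, and
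therefore also start in a state with first component $j$. In each of these
moves, fewer than $2C$ individuals are significant or take a non-neutral
action. Together these individuals have at most $M=2Cqd^q$ descendants in
$\mu$. Every other individual of $\mu$ descends, through $q$ neutral actions,
from an individual of some type $T\in W\setminus D_j$. Its type is thus in
$\post^q(\{T\})\subseteq\Omega_j$. So $\mu$ has at most $M$ individuals with
types outside $\Omega_j$.

There are finitely many states with this last property, and each has finitely
many cautious moves. Form a finite MDP from these states, with those cautious
moves whose successors are all among them, and with stopping reward
$G_{t_0}$. Every state that is reached by at least $q$ cautious moves belongs
to this MDP, and so do all its cautious moves. At such a state, $H_s$ and $H$
are therefore the $s$-step and the unbounded stopping values of the finite
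MDP.

We can compute $s$ such that these two values differ by at most $\delta$
throughout the finite MDP. To do so, round the rewards to rationals within
$\delta/3$, solve the rounded problem by linear programming, and run value
iteration until it is within $\delta/3$ of the solution. Allowing for the
first $q$ moves, we get $H\le H_{q+s}+\delta$ at every state. By
(\ref{eq:sandwich}), $V\le G_{t_0+q+s}+3\delta$ on $\Pop(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The empty set is periodic, and $\Pop(\emptyset)=\enat^n$. So
Proposition~\ref{prop:horizon} gives $t$ with
$G_t\le V_\pi\le G_t+\epsilon/2$ on all populations. A table for the tame
function $G_t$ with error $\epsilon/2$ is then a table for $V_\pi$ with error
$\epsilon$. Thus $V_\pi$ is tame. We have already seen that it is
$W$-monotone, so the induction on $|\Supp|$ is complete.
\end{proof}

\begin{corollary}\label{cor:pareto}
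Let $\Phi_1,\dots,\Phi_k$ be Boolean combinations of events $\qE L$ with $L$
$\omega$-regular. Given a BMDP, a population $\mu$ and $\epsilon>0$, one can
compute a rational polytope within Hausdorff distance $\epsilon$ of the set
of vectors $(\Prob^\sigma_\mu(\Phi_1),\dots,\Prob^\sigma_\mu(\Phi_k))$, where
$\sigma$ ranges over all strategies.
\end{corollary}
\begin{proof}
The set is convex, because the controller can choose between two strategies
by a coin toss. Its support function in a rational direction $w$ is the value
of the payoff $\sum_iw_i\mathbf{1}_{\Phi_i}$. After an affine rescaling this
is a flat objective, so Theorem~\ref{thm:main} approximates it. Support
functions of subsets of $[0,1]^k$ are $\sqrt{k}$-Lipschitz, so finitely many
directions approximate the support function uniformly on the unit sphere. The
Hausdorff distance between bounded convex sets is the uniform distance
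between their support functions on that sphere. We can therefore enumerate
rational polytopes until one is certified to be within $\epsilon$.
\end{proof}

\section{Nested path quantifiers make approximation impossible}
\label{sec:nested}

We now consider CTL formulas evaluated at the root of the play, with sets of
types as atomic propositions. The formula $\qE(\varphi\until\varphi')$ holds
at a node if some downward path from it reaches a node satisfying $\varphi'$,
with all earlier nodes of the path satisfying $\varphi$. The formula
$\AG\varphi$ holds at a node if $\varphi$ holds there and at all its
descendants.

\begin{theorem}\label{thm:nested}
Fix a rational $\epsilon\in(0,1/2)$. Given a BMDP and a CTL formula with at
most two nested path quantifiers, it is undecidable whether the supremum
probability of the formula is at least $1-\epsilon$ or at most $\epsilon$,
under the promise that one of these holds.
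\end{theorem}

We reduce from probabilistic finite automata (PFAs). The {\em value} of a PFA
is the supremum of its acceptance probabilities over all finite words.

\begin{theorem}[Condon and Lipton \cite{CL89}; see \cite{MHC03,Rote24}]
\label{thm:pfa}
Fix $\delta\in(0,1/2)$. Given a PFA with rational transition probabilities
and one initial state, it is undecidable whether its value is at least
$1-\delta$ or at most $\delta$, under the promise that one of these holds.
\end{theorem}

The controller will write an input word, and must do so without seeing the
random choices of the automaton. We cannot hide these choices from it.
Instead, it can release a choice only by guessing a random number that is
drawn after the word is complete.

\begin{proof}[Proof of Theorem \ref{thm:nested}]
Take a PFA as in Theorem~\ref{thm:pfa}, with $\delta=\epsilon/2$. Let it have
states $Q$, initial state $q_0$, and a non-empty set $Q_f$ of accepting
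states. Fix an integer $k\ge2/\epsilon$. A {\em random map for the letter
$c$} is a map $\theta:Q\rightarrow Q$ whose values $\theta(q)$ are drawn
independently from the transition distributions of $q$ on $c$. The run of the
PFA on $c_1\cdots c_\ell$ is obtained by applying independent random maps
$\theta_1,\dots,\theta_\ell$ for these letters to $q_0$.

The BMDP starts from $s_0$. It has the following rules, where
$j\in\mathbb{Z}/3\mathbb{Z}$ and $\beta\in[k]$:
\[
\begin{array}{lll}
s_j & \rightarrow\ s_{j+1}\ w_{c,j} & \mbox{the controller chooses a letter $c$,}\\
s_j & \rightarrow\ e_j & \mbox{or it ends the word;}\\
e_j & \rightarrow\ e_{\beta,j} & \mbox{$\beta$ is drawn uniformly at random;}\\
e_{\beta,j} & \rightarrow\ \mathit{fin}_{\beta,q,j} & \mbox{the controller chooses $q\in Q_f$;}\\
w_{c,j} & \rightarrow\ w_{c,j} & \mbox{the controller waits,}\\
w_{c,j} & \rightarrow\ r_{\beta,\theta,j} & \mbox{or it guesses $\beta$, and a random map $\theta$ for $c$ is drawn;}\\
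r_{\beta,\theta,j} & \rightarrow\ \mathit{step}_{\beta,q,\theta(q),j} & \mbox{the controller chooses $q\in Q$.}
\end{array}
\]
The types $\mathit{fin}$ and $\mathit{step}$ become $\bot$. A play consists of
a spine of nodes of the types $s_j$, each with one side branch.

Let $\mathit{Fin}$ be the set of all $\mathit{fin}$ types. Let
$\mathit{In}_{\beta,q,j}$ consist of $\mathit{fin}_{\beta,q,j}$ and all the
types $\mathit{step}_{\beta,q,q',j}$. Let $\mathit{Out}_{\beta,q,j}$ consist
of all the types $\mathit{step}_{\beta,q',q,j}$. The formula is
\begin{align*}
\Phi={}&\EF\mathit{Fin}\ \wedge\ \bigvee_\beta\qE(\neg s_1\until\mathit{In}_{\beta,q_0,0})\\
&\wedge\ \AG\bigwedge_{j,\beta,q}\Big(s_j\rightarrow
\big[\,\qE(\neg s_{j+1}\until\mathit{Out}_{\beta,q,j})\leftrightarrow
\qE(\neg s_{j+2}\until\mathit{In}_{\beta,q,j+1})\,\big]\Big).
\end{align*}
At a spine node of type $s_j$, the left side of the equivalence inspects only
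the side branch of that node. The right side inspects only the side branch of
the next spine node. Working backwards from the end of the spine, we see that
$\Phi$ holds exactly when three conditions are met:
\begin{enumerate}
\item the controller ends the word, say after $c_1\cdots c_\ell$;
\item all $\ell$ letter branches guess the number $\beta$ drawn at the end;
\item the chosen states form the run
$q_0,\theta_1(q_0),\theta_2(\theta_1(q_0)),\dots$, and this run ends in $Q_f$.
\end{enumerate}

Let $v$ be the value of the PFA. The controller can write any word, wait
until $\beta$ is known, guess it in all branches, look at the maps, and then
choose the states. So the supremum probability of $\Phi$ is at least $v$.

Conversely, fix any strategy, and consider the generation in which $\beta$ is
drawn. If some branch guesses in that generation or earlier, the guess is
made before $\beta$ is known, so $\Phi$ has conditional probability at most
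$1/k$. Otherwise the word is fixed before any map is drawn. Whenever and in
whatever order the maps are then released, they can be regarded as
independent random maps for its letters. So $\Phi$ has conditional
probability at most $v$.

The supremum probability thus lies in $[v,\,v+1/k]$. It is at least
$1-\epsilon$ if $v\ge1-\delta$, and at most $\epsilon$ if $v\le\delta$.
\end{proof}

\section{Flat objectives are undecidable for BSSGs}
\label{sec:games}

Finally, we show that Theorem~\ref{thm:main} does not extend to two players.
Let $\mathit{max},\mathit{min},x,y,z$ be five types, which we call {\em
markers}. Max wants to achieve the fixed objective
\[
\Phi_0=(\EF\mathit{max}\rightarrow\EF\mathit{min})\ \wedge\
\big((\EF x\wedge\EF y)\rightarrow\EF z\big).
\]

\begin{theorem}\label{thm:games}
It is undecidable whether Max can ensure $\Phi_0$ in a given BSSG. This holds
even if all rules have probability $1$, only one player has choices in each
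generation, and one of the players is promised to have a surely winning
strategy. In particular, the value cannot be approximated with error less
than $1/2$.
\end{theorem}
\begin{proof}
We reduce from the halting problem for deterministic two-counter machines
started with empty counters \cite{Minsky67}. An instruction increments a
counter, or halts, or tests a counter and decrements it if it is not zero. A
test has two successor instructions, one for each result.

A configuration is represented by one {\em leader}, whose type records the
current instruction, and by as many {\em $c$-tokens} as the value of counter
$c$, for $c=1,2$. The game starts with the leader alone and proceeds in
rounds of fixed length. The types also record the position in the round. A
round has three parts.

\smallskip
{\bf Announcement.} Max makes each token announce {\em stay} or {\em leave}.
If the instruction tests counter $c$, Max makes the leader announce
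$\mathit{zero}_c$ or $\mathit{dec}_c$. Otherwise the leader announces its
instruction.

\smallskip
{\bf Checks.} There are nine checks, each lasting two generations. In the
first generation Min may {\em stop} any of the tokens and the leader. In the
second, Max may stop any of those that remain. A stopped individual is
replaced by markers, which then become $\bot$. It produces the marker
$\mathit{min}$ or $\mathit{max}$ according to who stopped it, together with
the markers listed below. Checks (a)--(d) are performed once for each counter
$c$.

\begin{center}
\begin{tabular}{c|l|l}
check & markers from the leader & markers from a $c$-token\\ \hline
(a) & $x$ and $y$, if it announced $\mathit{dec}_c$ & $z$, if it is leaving\\
(b) & $z$, if it announced $\mathit{dec}_c$ & $x$ and $y$, if it is leaving\\
(c) & none & $x$ or $y$ (the stopper's choice), if it is leaving\\
(d) & $x$, if it announced $\mathit{zero}_c$ & $y$\\
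(e) & $x$ and $y$, if it announced halt & none
\end{tabular}
\end{center}

{\bf Update.} Leaving tokens become $\bot$. The leader moves to the
instruction that its announcement dictates, and creates a new token if it
announced an increment. A halted leader stays as it is.

\smallskip
Call an announcement {\em faithful} if the leader does not announce halt and
the following hold for both counters $c$. Exactly one $c$-token leaves if
$\mathit{dec}_c$ is announced, and none leaves otherwise. There is no
$c$-token if $\mathit{zero}_c$ is announced. A faithful announcement exists
exactly when the machine has not halted. If nobody is stopped, the round then
performs one step of the machine. The table has two properties.
\begin{itemize}
\item[(i)] After a faithful announcement, if all individuals are stopped in
the same check, by either player and with any choices, then $z$ is produced
whenever both $x$ and $y$ are.
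\item[(ii)] After any other announcement, there is a check in which Min, by
stopping all individuals, produces $x$ and $y$ but not $z$.
\end{itemize}
Indeed, (a) detects a decrement with no leaving token, and (b) detects a
leaving token with no decrement. Check (c) detects two leaving tokens of the
same counter, (d) detects a false zero, and (e) detects halting. In the
absence of the corresponding fault, none of the checks can produce $x$ and
$y$ without $z$.

Suppose that the machine runs forever. Max announces faithfully and stops
nobody until Min stops somebody. When that happens, Max stops all the
remaining individuals in the same check. Either no marker ever appears, or
$\mathit{min}$ appears and (i) applies. In both cases $\Phi_0$ holds.

Suppose that the machine halts. Min waits for the first unfaithful
announcement, and stops all individuals in the check given by (ii). If Max
stops somebody before that moment, Min instead never stops anybody, so
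$\mathit{max}$ appears and $\mathit{min}$ does not. Otherwise an unfaithful
announcement does occur, at the latest when the machine halts, and $x$ and
$y$ appear without $z$. In both cases $\Phi_0$ fails.
\end{proof}

\end{document}
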